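\documentclass[twocolumn,aps,prd]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bg}{\bar g}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\item@}{}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }

\begin{document}

\title{Brane-world wormholes with a complete and mode-stable vacuum bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bronnikov and Kim obtained a large class of wormholes from the brane
equation $R=0$ and left open whether they extend to complete
five-dimensional solutions. We prove that every static, spherically
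symmetric $R=0$ wormhole that is uniformly analytic, and large enough
compared with the anti-de Sitter length, has such an extension. It is the
exact metric of a $\mathbb Z_2$-symmetric brane carrying only a negative
tension. The bulk is static, vacuum and geodesically complete, has bounded
curvature, and reaches a conformal boundary. With this boundary held fixed,
the solutions have no growing normalizable gravitational modes in any
multipole. For static bulks covered by Gaussian normal coordinates, negative
tension, analyticity and a lower bound on the size are also necessary.
Symmetric and asymmetric examples are given.
\end{abstract}

\maketitle

\section{Introduction}

A traversable wormhole in general relativity needs matter that violates the
null energy condition \cite{MT}. The simplest such matter, a ghost scalar
field, produces unstable wormholes \cite{GGS}. It is therefore natural to
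ask whether the geometry of an extra dimension can take its place.

On a vacuum brane of Randall--Sundrum type \cite{RS} with no effective
cosmological constant, the equations of Shiromizu, Maeda and Sasaki
\cite{SMS} read
\begin{equation}\label{SMS}
 R_{\mu\nu}=-E_{\mu\nu},
\end{equation}
where $E_{\mu\nu}$ is a traceless projection of the bulk Weyl tensor. They
hold for either sign of the tension, and the only condition they put on the
brane metric alone is $R=0$. Bronnikov and Kim \cite{BK} solved this
condition with an arbitrary redshift function and obtained a large class of
wormholes. It includes the metrics of Refs.~\cite{CFM,DKMV} and was later
extended to branes with matter \cite{Lobo}. They pointed out that a complete
model needs a bulk, and that the bulk might restrict the throat size.

Later work has approached this problem in several ways. Embedding theorems
of Campbell--Magaard type \cite{local} give a vacuum bulk near the brane.
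Series and numerical integration \cite{evolve} follow brane black holes a
finite distance into the bulk. Explicit five-dimensional metrics can be
written down if exotic bulk matter is admitted \cite{exotic}. The gradient
expansion \cite{grad} gives an approximate two-brane theory, in which Kar,
Lahiri and SenGupta \cite{KLS} placed an $R=0$ wormhole, with brane matter,
on the negative-tension brane. Perturbations of the Bronnikov--Kim
wormholes have been studied at the level of the four-dimensional metric
\cite{ring}. We know of no earlier construction of a complete vacuum bulk
for these wormholes at nonzero tension, and of no five-dimensional
stability result for them.

Here we obtain both, for a brane of negative tension. This is the visible
brane of the first Randall--Sundrum model, with the other brane removed to
infinity. The result covers a class with an arbitrary analytic function,
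and the five-dimensional equations are solved exactly. It does not provide
a bulk for a brane of positive tension.

Section~II constructs the bulk (statement B1) and shows in what sense the
assumptions are needed (B2). Section~III proves mode stability (B3).
Examples follow in Sec.~IV, and Sec.~V discusses the scope of the results.

\section{$R=0$: the bulk solution}

We work with one half of the $\mathbb Z_2$-symmetric space-time, so that
the brane is a boundary.\footnote{The signature is $(-++++)$, and spheres
have positive Ricci curvature. Capital indices are five-dimensional, and
Greek ones are tangent to the brane.} Let $y$ be the proper distance from
it. The bulk metric $\cG$ must obey
\begin{equation}\label{field}
 \Ric[\cG]=-4k^2\cG,\qquad
 \partial_y\cG_{\mu\nu}=2k\,\cG_{\mu\nu}\ \text{ at }y=0 .
\end{equation}
The second equation is the junction condition for a pure tension
$-3k/(4\pi G_5)$. Except in B2 we take $k=1/\ell>0$.

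Write the wormhole metric as
\begin{equation}\label{wh}
 g_*=-A_0\,dt^2+A_1\,dx^2+\rho^2A_2\,d\Omega^2,
\end{equation}
where $x\in\mathbb R$, $\rho=\sqrt{x^2+a^2}$, and the $A_i$ are positive
functions of $\xi=x/a$. We call $(A_0,A_1,A_2)$ the \emph{shape} and $a$
the \emph{size}. A shape is \emph{admissible} if $R=0$ and the functions
$A_i^{\pm1}$ are holomorphic and bounded in a region
\[
 |\mathrm{Im}\,\xi|<\delta_0(1+|\mathrm{Re}\,\xi|),\qquad \delta_0>0 .
\]
Neither condition involves $a$. Constants $C$ below depend only on the
shape. Tensors are measured with the Riemannian metric obtained by
reversing the sign of $dt^2$.

Put $z=\ell e^{-y/\ell}$ and
\begin{equation}\label{bulk}
 \cG=\frac{\ell^2}{z^2}\,\bg,\qquad \bg=dz^2+g(z),\qquad 0<z\le\ell .
\end{equation}
For any metric $\bg$, with connection $\nabla$, the Einstein equations for
$\ell^2\bg/z^2$ are
\begin{equation}\label{conf}
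 \Ric[\bg]+\frac3z\nabla\nabla z+
 \Bigl[\frac{\nabla^2z}{z}+\frac{4(1-|\nabla z|^2)}{z^2}\Bigr]\bg=0 .
\end{equation}
Let $n=\nabla z$ and $P=\nabla n=\frac12g^{-1}g'$, where the prime denotes
$\partial_z$. Then (\ref{conf}) splits into the evolution equation
\begin{equation}\label{evol}
 P'-\frac{3P+(\tr P)I}{z}=F\equiv g^{-1}\Ric[g]-(\tr P)P
\end{equation}
and the conditions
\begin{equation}\label{con}
 \Bigl(\frac{\tr P}{z}\Bigr)'=-\frac{\tr P^2}{z},\qquad \dv P=d\tr P .
\end{equation}
The data on the brane are $g(\ell)=g_*$ and $P(\ell)=0$.

\stm{B1.} \emph{For every admissible shape there is a number $c_1$ such
that, for all $a\ge c_1\ell$, Eqs.~(\ref{field}) have a solution
(\ref{bulk}) on the whole range $0<z\le\ell$ with brane metric $g_*$. It is
analytic, static, spherically symmetric and geodesically complete.
Moreover,
\begin{equation}\label{lead}
 g(z)=g_*+\frac{(\ell^2-z^2)^2}{4\ell^2}\Ric[g_*]+O(\ell^4/\rho^4),
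\end{equation}
and, with norms taken in $\bg$,
\begin{equation}\label{bounds}
\begin{split}
 &|P|/z+|\nabla P|+|\mathrm{Riem}[\bg]|\le C\rho^{-2},\\
 &0\le\tr P\le Cz\ell^2\rho^{-4}.
\end{split}
\end{equation}
In a static orthonormal frame of $\cG$, the curvature differs from that of
anti-de Sitter space by at most $Cz^2/(\ell^2\rho^2)$.}

\medskip
The idea of the proof is that the whole bulk has conformal thickness
$\ell$, and that the singular terms in (\ref{evol}) damp the solution as
$z$ decreases. We use the weighted-norm proof of the Cauchy--Kovalevskaya
theorem due to Walter \cite{Walter}. (Analytic solutions that start from
the conformal boundary, and contain no brane, are treated in \cite{Kich}.)

Fix a point of the brane, with $x=x_0$ and $\rho=\rho_0$, and move it by
isometries to $t=0$, $\theta=\pi/2$, $\phi=0$. Use the coordinates
$X=(t/\rho_0,(x-x_0)/\rho_0,\theta-\pi/2,\phi)$, and divide $g$ by
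$\rho_0^2$ and $z$ by $\rho_0$. Equation (\ref{evol}) is unchanged, and the
brane is now at $z=\eps=\ell/\rho_0$. By admissibility, $g_*$, its inverse
and its first two derivatives are holomorphic and bounded on a polydisc
$|X|<\delta\le1$. Both $\delta$ and the bounds depend only on the shape.

Introduce $Q=\partial g$, where $\partial=\partial/\partial X$, so that $F$
is affine in $\partial Q$. Let $F^\circ$ be the traceless part of $F$. The
Cauchy problem becomes
\begin{align}
 g&=g_*+2\int_\eps^z gP\,d\zeta,\quad
 Q=\partial g_*+2\int_\eps^z\partial(gP)\,d\zeta,\nonumber\\
 P&=\int_\eps^z\Bigl[\Bigl(\frac z\zeta\Bigr)^3F^\circ
   +\Bigl(\frac z\zeta\Bigr)^7\frac{\tr F}{4}I\Bigr]d\zeta .\label{int}
\end{align}
For a constant $v$ to be chosen, consider the complex domain
\[
 |\arg z|<\frac\pi4,\quad |z|<2\eps,\quad
 d\equiv\delta-|X|-v|z-\eps|>0,
\]
and integrate along straight segments. On them $|\zeta|\ge|z|/2$, so the
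kernels in (\ref{int}) are bounded independently of $\eps$.

Give holomorphic functions $U=(g-g_*,Q-\partial g_*,P)$ the norm
\[
 \|U\|_*=\sup\bigl(|U|+d^{1/2}|\partial U|\bigr),
\]
and work in a fixed closed ball on which $g^{-1}$ stays bounded. Apart from
its kernel, each integrand $\Phi$ is affine in $\partial U$, with bounded
coefficients holomorphic in $X$ and $U$. Hence $|\Phi|\le Cd^{-1/2}$, and
Cauchy's estimate on a polydisc of radius $d/2$ gives
$|\partial\Phi|\le Cd^{-3/2}$. For the difference of two integrands, the
same bounds hold with the extra factor $\|U-\tilde U\|_*$. Along a segment
$d$ changes at the rate $v$, so that
\[
 \int d^{-1/2}|d\zeta|\le\frac2v,\qquad
 \int d^{-3/2}|d\zeta|\le\frac{2}{v}\,d(X,z)^{-1/2}.
\]
The map (\ref{int}) therefore has norm and Lipschitz constant at most
$C/v$. For large $v$, depending only on the shape, it is a contraction of
the ball and has a fixed point.

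Now let $a\ge4v\ell/\delta$. Then $d>\delta/4$ in the whole $z$-sector
whenever $|X|<\delta/4$, and $F$ is bounded there. Since
$5|\zeta|\ge|z|+|\zeta-z|$, Eq.~(\ref{int}) gives $|P|\le C|z|$. By
Cauchy's estimates, all derivatives $(z\partial_z)^j\partial^m(P/z)$ are
bounded for $0<z\le\eps$ and $|X|<\delta/8$. It follows that
$g=g_*+O(\eps^2)$ and $F=g_*^{-1}\Ric[g_*]+O(\eps^2)$. Inserting this in
(\ref{int}) and using $R=0$, we find
\[
 P=-\tfrac12z(1-z^2/\eps^2)\,g_*^{-1}\Ric[g_*]+O(\eps^2z).
\]
Undoing the scaling gives (\ref{lead}) and the first line of
(\ref{bounds}).

The Taylor coefficients of $g$ at the brane are fixed recursively by
(\ref{evol}). They are real symmetric tensors built covariantly from $g_*$.
By analyticity in $z$, the local solutions are thus real and symmetric,
agree on overlaps, and inherit all isometries of $g_*$, including
$t\to-t$. After increasing $c_1$, $g(z)$ is Lorentzian and uniformly
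comparable to $g_*$.

Next consider (\ref{con}). The tensor $S=\Ric[\cG]+4k^2\cG$ has
$S_{\mu\nu}=0$. The contracted Bianchi identity is then a linear
homogeneous first-order system for $S_{zz}$ and $S_{z\mu}$, solved for
their $z$-derivatives. On the brane $S_{z\mu}=0$ because $P=0$, and
$S_{zz}=-\tr P'=-R=0$. By analyticity $S=0$ everywhere. Since the metric is
static, $\tr P^2\ge0$, and integrating (\ref{con}) gives the second line of
(\ref{bounds}). The bound on the curvature of $\cG$ follows from conformal
invariance of the Weyl tensor.

Finally, write $\cG=-N^2dt^2+\sigma$. The spatial metric $\sigma$ is
complete, and $N$ has a positive lower bound. Along a geodesic,
$E=N^2\dot t$ and $\cG(\dot X,\dot X)$ are conserved, also when it crosses
the brane. Hence $\dot t$ and
$\sigma(\dot X,\dot X)=E^2/N^2+\text{const}$ are bounded. No geodesic of
any causal type can leave all compact sets within a finite affine interval,
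which is what completeness means in the presence of the brane. This proves
B1.

The three restrictions in B1 cannot be dropped for bulks of this form.

\stm{B2.} \emph{Let a smooth static metric $dy^2+\hat g(y)$,
$0\le y<\infty$, solve (\ref{field}) with some real $k$, and let
$\hat g(0)$ not be Ricci-flat. Then (i) $\hat g(0)$ is real-analytic in
suitable coordinates; (ii) $k>0$; (iii) if $\hat g(0)$ has a given
admissible shape, then $ka\ge c_2>0$, where $c_2$ depends only on that
shape.}

\medskip
For (i), reverse the sign of $dt^2$, which preserves (\ref{field}). Near a
boundary point choose harmonic coordinates $(X^\perp,X^\mu)$ with
$X^\perp=0$ and $\partial_yX^\mu=0$ on the boundary. The Einstein equations
then have the Laplacian as their principal part. The boundary conditions
are $\cG_{\perp\mu}=0$ and
\[
 \partial_\perp\cG_{\mu\nu}=2k\,\cG_{\perp\perp}^{1/2}\cG_{\mu\nu},\qquad
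 \partial_\perp\cG_{\perp\perp}=8k\,\cG_{\perp\perp}^{3/2},
\]
the last one expressing harmonicity of $X^\perp$. Each component thus obeys
a Dirichlet or a Neumann condition. Smooth solutions of analytic elliptic
systems with analytic complementing boundary conditions are analytic up to
the boundary \cite{Morrey}. The Killing field $\partial_t$ is then analytic
too, and so is the Lorentzian metric.

For (ii), let $K=\frac12\hat g^{-1}\partial_y\hat g$ and
$\vartheta=\tr K$. Along a normal geodesic the Raychaudhuri equation reads
\[
 \partial_y\vartheta=4k^2-\vartheta^2/4-|K^\circ|^2,\qquad
 \vartheta(0)=4k,
\]
and $K^\circ=y\,\hat g^{-1}\Ric[\hat g(0)]+O(y^2)$. If $\vartheta$ ever
falls below $-4|k|$, it diverges at finite $y$, contrary to the assumption.
For $k\le0$ this happens along any geodesic starting where $\Ric\ne0$.

For (iii), scale to $a=1$. By (i), near that geodesic the bulk is the
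Cauchy--Kovalevskaya solution, which depends continuously on $k$ on a fixed
interval $0\le y\le y_0$. At $k=0$ we have $\vartheta(y_0)<0$. Hence
$\vartheta(y_0)<-4|k|$ for all small $k$, and these values are excluded.

By Birkhoff's theorem no wormhole (\ref{wh}) is Ricci-flat, so B2 applies
to all of them.

\section{Perturbations: absence of growing modes}

From now on $\ell=1$. Consider perturbations $\delta\cG=h/z^2$ proportional
to $e^{st}$, with $\mathrm{Re}\,s>0$ and no spatial symmetry. A
displacement of the brane can be absorbed by a change of coordinates near
it, so we keep it at $z=1$. Define
\[
 \|U\|^2=\int|U|^2z^{-3}\,dv,
\]
where the norm and the volume element are those of $\bg$ and the integral
is over $t=0$. We write $U\in\cH^\alpha$ if
$\|z^{1-\alpha}(z\nabla)^jU\|<\infty$ for all $j\ge0$. A falloff $z^m$ is
thus allowed in $\cH^\alpha$ when $m>\alpha$.

A mode is \emph{normalizable} if $h\in\cH^2$. This says that $\delta\cG$
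and its derivatives are square integrable with respect to $\cG$ itself. It
admits the usual falloff $z^4$ and keeps the conformal boundary metric
fixed.

\stm{B3.} \emph{For every admissible shape there is a number $c_3\ge c_1$
with the following property. If $a\ge c_3\ell$, every normalizable solution
of the linearized equations (\ref{field}) with $\mathrm{Re}\,s>0$ is pure
gauge: $\delta\cG=\mathcal L_V\cG$, with $V\in\cH^2$ tangent to the brane.}

\medskip
The difficulty is the radion \cite{CGR}, which is massless and so is not
protected by a gap. We first reduce to real $s$, and then choose a gauge
in which the radion can be estimated separately.

Put $w_A=h_{AB}n^B$ and $\varphi=h_{nn}$, and let $w^T$ be the tangential
part of $w$. A gauge transformation equal to $(1-z)w^T$ near the brane, and
cut off away from it, makes $w^T=0$ at $z=1$. We assume this throughout.

\step{Step 1: the growth rate is real.}
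This step adapts the separation of kinetic and potential energy used for
black holes by Prabhu and Wald \cite{PW}. Within it, all operators and
integrals refer to $\sigma$. Let $\nu$, $\cA$ and $H$ be the outward
normal, second fundamental form and mean curvature of the boundary of a
time slice. Let $q=\delta\sigma$, let $\beta$ be the shift, and let
$\kappa$ be the linearized extrinsic curvature of the slices.

The shift is tangent to the brane. The junction conditions therefore say
that $\kappa(\nu,\cdot)$ vanishes on tangential vectors, and that
$\cA=-\sigma$ and $\partial_\nu N=-N$ hold on the boundary to first order.
The bulk equations are
\begin{equation}\label{adm}
\begin{split}
 &sq=2N\kappa+\mathcal L_\beta\sigma,\qquad
 \dv(\kappa-\sigma\tr\kappa)=0,\\
 &\delta R_\sigma=0,\qquad s(\kappa-\sigma\tr\kappa)=\delta\cE,
\end{split}
\end{equation}
where
\[
 \cE=\mathrm{Hess}\,N-(\Delta N)\sigma-N\Ric_\sigma
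     +\tfrac12N(R_\sigma+12)\sigma .
\]

A time shift $\delta t=\lambda/N$ with $\partial_\nu\lambda=-\lambda$ keeps
$\beta$ tangent and changes $\tr\kappa$ by $(\Delta-4)\lambda$. With this
boundary condition, $\Delta-4$ is invertible on $\cH^\alpha$ for
$0\le\alpha\le2$. Indeed, the form
$\int(|d\lambda|^2+4|\lambda|^2)+\oint|\lambda|^2$ stays coercive after
conjugation with the weight $z^{3/2-\alpha}$, whose logarithmic gradient
has length at most $3/2$. Since $\kappa\in\cH^2$, we may assume
$\tr\kappa=0$.

The functional $W=\int N(R_\sigma+12)+2\oint N(H+3)$ has the first
variation
\begin{align*}
 \delta W={}&\int\bigl[(R_\sigma+12)\delta N+\cE\cdot q\bigr]
   +\oint2(H+3)\delta N\\
 &+\oint\bigl[(\partial_\nu N+N(H+3))\sigma-N\cA\bigr]\cdot q .
\end{align*}
All four coefficients vanish on the background. On our mode, all but $\cE$
also vanish to first order. The Hessian of $W$, evaluated on the mode and
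its complex conjugate, is therefore $s\int\kappa\cdot\bar q$. The Hessian
is symmetric, so this number is real. Here and below, integrations by parts
are justified by cutoffs, since $\sigma$ is complete and $h\in\cH^2$.

On the other hand, the first line of (\ref{adm}) and the boundary
conditions give
\[
 \bar s\int\kappa\cdot\bar q=2\int N|\kappa|^2 .
\]
Hence either $s/\bar s$ is real, which means that $s$ is real, or
$\kappa=0$.

If $\kappa=0$, the gauge vector $-\beta/s$ removes both $q$ and $\beta$.
The remaining $\delta N\in\cH^0$ obeys $(\Delta-4)\delta N=0$, by the trace
of $\delta\cE=0$, and $\partial_\nu\delta N=-\delta N$. It therefore
vanishes, and the mode is pure gauge.

It remains to treat $s>0$. The substitution $t=i\tau$ turns the mode into a
complex solution of the same linearized equations on the Riemannian
background, with $\tau$ of period $2\pi/s$. From here on, integrals include
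$\tau$. No constant in the estimates depends on $s$.

\step{Step 2: the gauge.}
Let $\cB=\dv h-\frac12d\tr h$ and $(\mathring Rh)_{AB}=R_{ACBD}h^{CD}$,
all with respect to $\bg$. The variations needed in (\ref{conf}) are
\begin{align*}
 2\delta\Ric&=-\nabla^2h-2\mathring Rh+\Ric h+h\Ric
              +2\nabla_{(A}\cB_{B)},\\
 2\delta(\nabla\nabla z)&=\nabla_nh-2\nabla_{(A}w_{B)}+Ph+hP,\\
 \delta(\nabla^2z)&=-h\cdot P-\cB_n,\qquad \delta|\nabla z|^2=-\varphi .
\end{align*}
We impose
\begin{equation}\label{gauge}
 J\equiv\cB-3w/z=0 .
\end{equation}
This is a curved-brane version of the de Sitter gauge of Tsamis and Woodard
\cite{TW}; for flat branes compare \cite{Lim}. Define
\[
 L=-\nabla^2+\frac3z\nabla_n,\qquad M=\tfrac12(3n\otimes n-\bg),
\]
and let $\Pi$ be the orthogonal projection given by
$\Pi h=n\otimes w^T+w^T\otimes n$ on symmetric tensors and by
$\Pi V=V_nn$ on vectors. Using $\Ric=-(3P+\bg\tr P)/z$, we obtain
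\begin{equation}\label{lin}
 Lh-\frac{3\Pi h+4\varphi M}{z^2}
   =2\mathring Rh+\frac2z(h\cdot P)\,\bg .
\end{equation}
A gauge transformation adds $2\nabla_{(A}V_{B)}-2V_n\bg/z$ to $h$ and
changes $J$ by
\begin{equation}\label{dJ}
 -\Bigl(L-\frac{3\Pi}{z^2}+\frac{\tr P}{z}\Bigr)V .
\end{equation}
It preserves the position of the brane and the condition $w^T=0$ if $V$
obeys
\begin{equation}\label{bc}
 \Pi U=0,\qquad(1-\Pi)\nabla_nU=0\qquad\text{at }z=1
\end{equation}
with $U=V$.

We need one estimate for vectors and tensors alike. Expanding
$\|\nabla_nU-2U/z\|^2\ge0$ and integrating by parts, we find
\begin{equation}\label{hardyz}
 \|\nabla U\|^2\ge\tfrac{15}{4}\|U/z\|^2
\end{equation}
whenever both sides are finite. Here the boundary term at $z=1$ has the
favorable sign, and $a$ is taken so large that $2z\tr P\le1/4$.

Let $\cD=L-3\Pi/z^2+c$, where $c$ is $0$ or $\tr P/z\ge0$, and let
$3/2\le\alpha\le\alpha'\le5/2$. We claim that every $U\in\cH^\alpha$
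obeying (\ref{bc}) satisfies
\begin{equation}\label{est}
 \|z^{2-\alpha'}\nabla U\|+\|z^{1-\alpha'}U\|
   \le C\|z^{3-\alpha'}\cD U\| .
\end{equation}
To see this, take $\omega=z^{2-\alpha'}\min(1,z/z_0)^{\alpha'-\alpha}$, for
which $|\nabla\omega|\le\omega/(2z)$. By (\ref{bc}) and (\ref{hardyz}),
\begin{align*}
 \mathrm{Re}\langle\cD U,\omega^2U\rangle
 &\ge\|\nabla(\omega U)\|^2-\bigl(3+\tfrac14\bigr)\|\omega U/z\|^2\\
 &\ge\tfrac2{15}\|\nabla(\omega U)\|^2 .
\end{align*}
The left side is at most $\|z\omega\cD U\|\,\|\omega U/z\|$. Using
(\ref{hardyz}) again and letting $z_0\to0$ proves (\ref{est}).

We can now reach the gauge (\ref{gauge}). Since $J\in\cH^1$, the
Lax--Milgram theorem and (\ref{hardyz}) give a solution of $\cD V=J$ with
the conditions (\ref{bc}). By uniqueness it has the same $\tau$-dependence
as $J$. Elliptic regularity on unit balls of $\cG$ gives $V\in\cH^2$, and
then (\ref{est}) gives $V\in\cH^{5/2}$. The transformed perturbation thus
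obeys (\ref{gauge}) and (\ref{lin}) and belongs to $\cH^{3/2}$.

\step{Step 3: separation of the radion.}
Write
\[
 h=\psi+\varphi M,\qquad \varphi=z^2u,
\]
so that $\psi_{nn}=0$. The function $u$ describes the radion.

In terms of $\bg$, the junction condition is
$\nabla_\mu\nabla_\nu z=|\nabla z|(|\nabla z|-1)\bg_{\mu\nu}$ at $z=1$. Its
linearization is $\nabla_nh_{\mu\nu}=-\varphi g_{\mu\nu}$. Together with
$J_n=0$, this gives $\varphi'=2\varphi$. Consequently $\psi$ obeys
(\ref{bc}), and $u'=0$ at $z=1$. In the bulk, the same condition $J_n=0$
gives
\begin{equation}\label{uprime}
 |z^2u'+\varphi\tr P|\le C|\nabla\psi| .
\end{equation}

Equation (\ref{lin}) becomes
\begin{multline}\label{split}
 \Bigl(L-\frac{3\Pi}{z^2}\Bigr)\psi+\Theta M
 =2\mathring Rh+\frac2z(h\cdot P)\bg\\
 +2\nabla^A\varphi\,\nabla_AM+\varphi\nabla^2M,
\end{multline}
where
\[
 \Theta=L\varphi-\frac{4\varphi}{z^2}
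       =-z\nabla^A(z\nabla_Au)-\frac{2\tr P}{z}\varphi .
\]
Contract (\ref{split}) with $n\otimes n$. Since $\psi_{nn}=0$, the
component $(L\psi)_{nn}$ contains only $\psi$ and $\nabla\psi$, multiplied
by $P$, $P^2$ or $\nabla P$. For the terms containing $\varphi$ we have
\begin{gather*}
 (\nabla_AM)_{nn}=0,\qquad(\nabla^2M)_{nn}=-3|P|^2,\\
 2(\mathring RM)_{nn}+\frac2zM\cdot P
   =\frac{\tr P}{z}-\frac{\tr P}{z}=0 .
\end{gather*}
By (\ref{bounds}) it follows that
\begin{equation}\label{rad}
 |z\nabla^A(z\nabla_Au)|+|\Theta|
 \le\frac{C}{\rho^2}(|\psi|+|\nabla\psi|)+\frac{C}{\rho^4}|\varphi| .
\end{equation}
The essential point is that the radion has no potential of order
$\rho^{-2}$. Such a term would not become negligible for large $a$.

Let $D$ denote derivatives at fixed $z$. Since $\nabla_nM=0$,
Eqs.~(\ref{split}) and (\ref{rad}) also give
\begin{equation}\label{ten}
 \Bigl|\Bigl(L-\frac{3\Pi}{z^2}\Bigr)\psi\Bigr|
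 \le\frac{C}{\rho^2}(|\psi|+|\nabla\psi|+|\varphi|+|D\varphi|).
\end{equation}

\step{Step 4: the mode vanishes.}
Put
\[
 E_1=\|\nabla\psi\|+\|\psi/z\|,\qquad E_2=\|z^2\nabla u\| .
\]
Because $h\in\cH^{3/2}$, the right side of (\ref{ten}) has finite norm
after multiplication by $z$. Apply (\ref{est}) with $\alpha=3/2$ and
$\alpha'=2$. Since $\rho\ge a$, we find that $E_1$ is finite and
\begin{equation}\label{E1}
 E_1\le C\bigl(a^{-2}E_1+a^{-1}\|\varphi/\rho\|
               +a^{-2}\|zD\varphi\|\bigr).
\end{equation}

Equation (\ref{uprime}) now shows that $\int z|u'|^2dv<\infty$. By the
Cauchy--Schwarz inequality in $z$, the integral of $|u|^2$ over a surface
$z=\text{const}$ is then $o(|\ln z|)$ as $z\to0$. Let $\eta(z)$ rise
linearly in $\ln z$ from $0$ at $z_0^2$ to $1$ at $z_0$. Then
$\int z\eta'^2|u|^2dv\to0$ as $z_0\to0$.

Multiply $-\nabla^A(z\nabla_Au)$ by $\eta^2\bar u$ and integrate. There is
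no boundary term, because $u'=0$ on the brane. Using (\ref{rad}) and
letting $z_0\to0$, we find that $E_2$ is finite and
\begin{equation}\label{E2}
 E_2^2\le Ca^{-1}E_1\|\varphi/\rho\|+Ca^{-2}\|\varphi/\rho\|^2 .
\end{equation}

Finally, integration by parts through the throat gives
$\int|\varphi|^2dx\le4\int x^2|\partial_x\varphi|^2dx$. The volume element
is uniformly comparable to $\rho^2\,d\tau\,dx\,d\Omega\,dz$, so
\[
 \|\varphi/\rho\|\le C\|D\varphi\|\le CE_2 .
\]
For large $a$, Eqs.~(\ref{E1}) and (\ref{E2}) therefore yield
$E_1\le CE_2/a$ and $E_2\le CE_1/a$. If $a>C$, both vanish, and so do
$\psi$ and $\varphi$. Returning from $\tau$ to $t$ completes the proof of
B3.

\section{Examples}

In each example $a=r_0$, $r=\sqrt{x^2+r_0^2}$ and $A_2=1$. It is enough to
check that the shape is admissible. Then B1 and B3 apply to all
sufficiently large $r_0/\ell$, with the dimensionless parameters held
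fixed.

\stm{1.} Consider the general symmetric class W1 of Ref.~\cite{BK},
\[
 g_*=-e^{2\gamma(r)}dt^2+\frac{r\,dr^2}{f(r)}+r^2d\Omega^2,
\]
where $\gamma(\infty)=0$ and $2+r\gamma_r>0$. Let $\gamma$ be any such
function that is analytic in $1/r$ on the closed interval $[0,1/r_0]$.
The solution of $R=0$ with a throat at $r_0$ is
\begin{gather*}
 f=\frac1\mu\int_{r_0}^r\frac{2\mu\,dr}{2+r\gamma_r},\\
 \ln\mu=-\int_r^\infty
 \frac{2r\gamma_{rr}+2r\gamma_r^2+3\gamma_r}{2+r\gamma_r}\,dr .
\end{gather*}
The last integrand is analytic in $1/r$ and is $O(r^{-2})$. Hence $\mu$ is
analytic in $1/r$ and tends to $1$. The function $f/(r-r_0)$ is analytic
and positive on $[r_0,\infty)$, and it tends to $1$ at infinity in a
complex sector. The shape
\[
 A_0=e^{2\gamma},\qquad A_1=\frac{r^2-r_0^2}{rf}
\]
is thus admissible. The arbitrary function of Ref.~\cite{BK} survives the
passage to five dimensions.

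\stm{2.} For $\gamma=0$ we have the spatial Schwarzschild wormhole, with
$A_0=1$ and $A_1=1+r_0/r$. Up to relative terms $O(\ell^4/r^4)$,
Eq.~(\ref{lead}) gives
\[
 g(z)=-dt^2+\frac{1-2\chi}{1-r_0/r}\,dr^2+(1+\chi)r^2d\Omega^2,
\]
where $\chi=r_0(\ell^2-z^2)^2/(8\ell^2r^3)$. The throat extends across the
whole bulk. At $z=0$ its radius in the metric $g(0)$ is
$r_0[1+\ell^2/(16r_0^2)+O(\ell^4/r_0^4)]$.

\stm{3.} The metric of Ref.~\cite{CFM}, for $r_0>2m$, has
\[
 A_0=1-\frac{2m}r,\qquad
 A_1=\frac{(r+r_0)(r-3m/2)}{r(r-2m)} .
\]
The wormhole of Ref.~\cite{BK} with the extreme Reissner--Nordstr\"om
redshift, again for $r_0>2m>0$, has
\[
 A_0=\Bigl(1-\frac{2m}r\Bigr)^2,\quad
 A_1=\frac{r+r_0}{r-r_1},\quad r_1=\frac{mr_0}{r_0-m}.
\]
Both are special cases of Example~1.

\stm{4.} The asymmetric wormhole of Ref.~\cite{DKMV} has
\[
 A_0=\Bigl(1-b+\frac{bx}{\sqrt{r(r+r_0)}}\Bigr)^2,\qquad
 A_1=1+\frac{r_0}r,
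\]
with $b<1/2$. On the real axis $\sqrt{A_0}$ lies between $1$ and $1-2b$,
and both functions are analytic in $1/x$ at each end. The shape is
therefore admissible. For $b\ne0$ the two masses have opposite signs, and
B3 shows that this causes no growing mode.

\section{Concluding remarks}

For a brane of negative tension, the equation $R=0$ is sufficient as well
as necessary: every uniformly analytic wormhole solution of large enough
size belongs to a complete vacuum space-time. The effective stresses that
hold the throat open come entirely from the bulk Weyl tensor. The
restriction on the size anticipated in Ref.~\cite{BK} does occur for bulks
of the form (\ref{bulk}), and B1 and B2 place it at the scale $\ell$. We
have not computed the constants $c_1$, $c_2$ and $c_3$.

Spherical symmetry entered only through the uniform charts in B1 and the
Hardy inequality in Step~4. The construction of $g(z)$ and the bound on its
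curvature do not require staticity either.

The setting has physical limitations. The warp factor grows away from the
brane, so there is no massless four-dimensional graviton. The conformal
boundary carries the metric $g(0)$, which is itself a wormhole and is held
fixed as a boundary condition. Since this boundary is connected, there is
no conflict with topological censorship, which forbids communication
between its distinct components \cite{GSWW}. Statement B3 concerns linear
modes under this boundary condition, and nonlinear stability is not
addressed.

Statement B2 should not be read as excluding all other bulks, since normal
geodesics can focus in a regular space-time. For instance, the product of
the time axis and the Euclidean Schwarzschild metric contains the wormhole
of Example~2 as a totally geodesic hypersurface, that is, as a tensionless
brane. For positive tension we have shown only that a static vacuum bulk
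cannot be covered by Gaussian coordinates $0\le y<\infty$.

\end{document}
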